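\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\parag}[1]{\par\vspace{2mm}\noindent{\bf #1} }
\newcommand{\eps}{\varepsilon}

\title{Local Properties in Colored Graphs:\\ Thresholds at Almost Every Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n,k,\ell)$ be the least number of colors in an edge coloring of $K_n$ in which every $k$ vertices span at least $\ell$ colors. Pohoata and Sheffer located the smallest $\ell$ with $f(n,k,\ell)=\Omega(n^{1+1/m})$ up to an additive error of $O(m)$. We reduce this error to $O(\log m)$ and extend the result to every real exponent $0<\alpha\le 2$, with an error governed by the rational approximations of $\alpha$. For almost every $\alpha$, including every algebraic one, the threshold for $\Omega(n^\alpha)$ is $\binom k2-k/\alpha+O_\alpha(1)$. Between the linear and quadratic thresholds, it follows that the exponent given by the local lemma is correct up to $O(1/k)$ for all but an arbitrarily small proportion of the values of $\ell$. We also obtain bounded deficiency in the Brown--Erd\H os--S\'os problem at almost every exponent.
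\end{abstract}

\section{Introduction}

Suppose that the edges of $K_n$ are colored so that every $k$ vertices span at least $\ell$ colors. How few colors can there be in total? The question goes back to Erd\H os and Shelah \cite{Erdos75}, and the minimum is denoted by $f(n,k,\ell)$. Throughout, $k$ and $\ell$ are fixed and $n$ grows.

A set of vertices has $r$ \emph{repetitions} if it spans $r$ more edges than colors. Thus $\ell=\binom k2-r+1$ forbids $k$ vertices with at least $r$ repetitions. For example, $r=k-2$ rules out a monochromatic star with $k-1$ edges, and so forces $\Omega(n)$ colors.

Let $\ell_\alpha(k)$ be the smallest $\ell$ for which $f(n,k,\ell)=\Omega(n^\alpha)$. Erd\H os and Gy\'arf\'as \cite{EG} showed that $\ell_1(k)=\binom k2-k+3$ and $\ell_2(k)=\binom k2-\lfloor k/2\rfloor+2$. They also used the local lemma to prove
\begin{equation}\label{eq:LLL}
f\left(n,k,\binom k2-r+1\right)=O\left(n^{(k-2)/r}\right).
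\end{equation}
Bennett, Delcourt, Li, and Postle \cite{BDLP} later gained a logarithmic factor in the non-integral regime. By \eqref{eq:LLL}, a lower bound of $\Omega(n^\alpha)$ requires $k\ge \alpha r+2$. We call $k-\alpha r$ the \emph{deficiency} of such a lower bound, and we would like it to be as small as possible.

Pohoata and Sheffer \cite{PS} proved that, for integers $k>m\ge2$,
\begin{equation}\label{eq:PS}
f\left(n,k,\binom k2-m\left\lfloor\frac{k}{m+1}\right\rfloor+m+1\right)=\Omega\left(n^{1+1/m}\right).
\end{equation}
The deficiency here is between $m+1$ and $2m+1$. Their color energy method was developed by Fish, Pohoata, and Sheffer \cite{FPS} and by Balogh, English, Heath, and Krueger \cite{BEHK}; see also the work of Conlon and Tyomkyn \cite{CT} and Janzer \cite{Janzer} on repeated patterns. These papers treat particular families of rational exponents. For instance, \cite{BEHK} obtains deficiency $2s$ for $\alpha=\frac{s}{s-1}\cdot\frac{a-1}{a}$, where $a>s\ge2$ and $k$ lies in a suitable arithmetic progression. When such an exponent equals $1+1/m$, we have $s>\sqrt m$.

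Our bound covers all real exponents. For real $\alpha$ and $y\ge1$, define
\[
\psi_\alpha(y)=\min_{s\in\mathbb Z,\ 1\le s\le y}\big(\lceil s\alpha\rceil-s\alpha\big),\qquad
I_r(\alpha)=\int_1^r\psi_\alpha(y)\,\frac{dy}{y},\qquad I(\alpha)=\lim_{r\to\infty}I_r(\alpha).
\]
We always have $I_r(\alpha)\le\ln r$. If $\alpha$ is rational with denominator $m$, then $I(\alpha)\le \ln m$. Our main result is the following.

\begin{theorem}\label{th:main}
Let $0<\alpha\le2$, and let $k$ and $r$ be positive integers with
\[ k\ge \alpha r+35\,I_r(\alpha)+2/\alpha+100 . \]
Then $f\left(n,k,\binom k2-r+1\right)=\Omega(n^\alpha)$.
\end{theorem}

For the exponents in \eqref{eq:PS}, the linear dependence on $m$ becomes logarithmic. We have not optimized the constants, and \eqref{eq:PS} remains stronger for small $m$.

\begin{corollary}\label{co:rational}
For all integers $m\ge2$ and $k$, and every integer $\ell$ with
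\[ \binom k2-\frac{mk}{m+1}+35\ln m+103\le\ell\le\binom k2, \]
we have $f(n,k,\ell)=\Omega(n^{1+1/m})$.
\end{corollary}

The main gain is that $I(\alpha)$ is usually finite. An irrational $\alpha$ with continued fraction convergents $p_i/q_i$ is a \emph{Brjuno number} if $\sum_i (\ln q_{i+1})/q_i<\infty$. Every irrational that is not a Liouville number has this property. This includes almost every real number and every algebraic irrational.

\begin{corollary}\label{co:threshold}
If $0<\alpha\le2$ is rational or a Brjuno number, then
\[ \ell_\alpha(k)=\binom k2-\frac k\alpha+O_\alpha(1). \]
For every other $0<\alpha\le 2$, the same formula holds with an error of $o(\log k)$.
\end{corollary}

To our knowledge, no threshold with an irrational exponent was previously known up to an additive constant. We can also fix $k$ and $r$ and ask for the exponent.

\begin{corollary}\label{co:most}
There are absolute constants $c,C>0$ such that the following holds for all $k$ and all $\lambda\ge1$. For all but at most $C2^{-c\lambda}k$ of the integers $k/2<r\le k-2$,
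\[ f\left(n,k,\binom k2-r+1\right)=\Omega\left(n^{(k-\lambda)/r}\right). \]
\end{corollary}

Thus the exponent in \eqref{eq:LLL} is within $O(1/k)$ of the truth for, say, 99\% of these values of $r$. It is within $O(\log k/k)$ for all of them. As observed in \cite{PS}, lower bounds on $f$ also apply to the corresponding problems on distinct distances and difference sets.

\parag{Triple systems with local properties.}
Let $f_3(n,v,e)$ be the maximum number of edges in an $n$-vertex 3-uniform hypergraph in which no $e$ edges span at most $v$ vertices. Brown, Erd\H os, and S\'os \cite{BES} proved that $f_3(n,v,e)=\Omega(n^{(3e-v)/(e-1)})$. A bound of $O(n^{3-\alpha})$ therefore requires $v\ge\alpha e+3-\alpha$.

\begin{theorem}\label{th:BES}
If $1<\alpha\le2$ and $v\ge\alpha e+35\,I_e(\alpha)+71$, then $f_3(n,v,e)=O(n^{3-\alpha})$.
\end{theorem}

For almost every $\alpha$, this is optimal up to an additive constant in $v$ that does not depend on $e$. Taking $\alpha=1+1/e$ gives a power saving at $v=e+O(\log e)$. That case is known: Janzer, Methuku, Milojevi\'c, and Sudakov \cite{JMMS} proved it with $v=e+\lfloor\log_2e\rfloor+38$. For related results on small dense subgraphs of graphs, see Janzer, Sudakov, and Tomon \cite{JST}.

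\parag{The proof technique.}
We run a Euclidean algorithm on the exponent. From a graph with $N^{1+\theta}$ edges we build a new graph, whose vertices are disjoint trees attached to a few fixed \emph{hubs} and whose edges are disjoint paths. The new graph has a different exponent $\theta'$. Deficiency measured in it shrinks by a factor of at most $2/3$ when we return to the original graph, so the costs of successive rounds are geometrically damped. A large partial quotient $j$ would naively require about $j$ hubs, and a doubling argument reduces this to $O(\log j)$.

Several ingredients come from earlier work. When the trees are single edges, the passage to the new graph is the operation of subdividing edges and adding two hubs. It extends the reduction theorem of Erd\H os and Simonovits \cite{ES}, and it drives the recent proof of the rational exponents conjecture, claimed by Epoch AI and presented by Conlon et al.\ \cite{Rational}. Doubling at logarithmic cost, with sunflowers to handle overlaps, is the strategy of \cite{JMMS}, which builds on \cite{SS,CGLS}. Our trees are balanced in the spirit of Bukh and Conlon \cite{BC}. We count them with conditionally independent copies, as in the entropy approach to Sidorenko's conjecture \cite{Szegedy}. Our weight function is a predimension in the sense of Hrushovski \cite{Hru}, whose pseudoplane construction involves a similar series over rational approximations. We do not use any result from that construction.

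\section{Proof of Theorem \ref{th:main}}\label{sec:reduction}

This section derives all of the above results from one proposition, which is proved in Section \ref{sec:prop}.

A \emph{host} is a simple graph with a proper edge coloring. Its \emph{elements} are its vertices and its colors, so each edge uses three elements. Given a parameter $\theta$, the \emph{weight} of a set $F$ of edges is
\[ (\text{number of elements used by }F)-(2-\theta)|F| . \]
Write $J_e(\theta)=I_e(-\theta)$ and $J(\theta)=I(-\theta)$. Note that $\psi_{-\theta}(y)$ is the smallest fractional part $\{s\theta\}$ with $1\le s\le y$, and that $J_e(2-\alpha)=J_e(1-\alpha)=I_e(\alpha)$.

\begin{proposition}\label{pr:host}
Let $0<\theta<1$ be rational and put $D(\theta)=70+35J(\theta)$. For every $e\ge1$ there is $K_0$ such that the following holds for every host with at most $N$ vertices and at least $K_0N^{1+\theta}$ edges.
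\begin{enumerate}[label=(\alph*),nosep]
\item If $\theta\le1/2$ or there are at most $N$ colors, then some $e$ edges have weight at most $D(\theta)$.
\item In any case, some $e$ edges have weight at most $D(\theta)+2/(1-\theta)$.
\end{enumerate}
\end{proposition}

\parag{Real exponents.}
The proposition also holds for every real $0\le\theta<1$, with $71+35J_e(\theta)$ in place of $D(\theta)$. To see this, let $\theta^*$ be the largest fraction with denominator at most $e$ that does not exceed $\theta$. For $1\le s\le e$ we have $\lfloor s\theta^*\rfloor=\lfloor s\theta\rfloor$, so $\{s\theta^*\}\le\{s\theta\}$. Hence $J(\theta^*)=J_e(\theta^*)\le J_e(\theta)$. Also, replacing $\theta^*$ by $\theta$ increases the weight of $e$ edges by $e(\theta-\theta^*)<1$. If $\theta^*>0$, we apply the proposition to $\theta^*$. If $\theta^*=0$, we take a star with $e$ edges.

\begin{proof}[Proof of Theorem \ref{th:main}]
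Suppose that $K_n$ is colored with at most $\eps n^\alpha$ colors and that no $k$ vertices have $r$ or more repetitions. Here $\eps$ is a sufficiently small constant and $n$ is large. Adding vertices to a set never decreases its number of repetitions. To reach a contradiction, it is therefore enough to find at most $k$ vertices with at least $r$ repetitions.

First assume that $1<\alpha\le2$, and put $\theta=2-\alpha$. Since $k\ge r+2$, no vertex is incident to $r+1$ edges of one color. We may thus split each color class into at most $2r$ matchings. This creates no new repetitions and gives a proper coloring with $Q\le2r\eps n^\alpha$ colors. Let $m_c$ be the number of edges of color $c$.

For a vertex $w$, let $\Gamma_w$ consist of the edges that avoid $w$ and whose color appears at $w$. The color energy estimate of \cite{PS}, that is, the Cauchy--Schwarz inequality, gives
\[ \sum_w|E(\Gamma_w)|=\sum_c2m_c(m_c-1)\ge \frac2Q\binom n2^2-n^2 . \]
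So some $\Gamma_w$ has at least $K_0n^{1+\theta}$ edges. It has fewer than $n$ vertices and fewer than $n$ colors. By part (a), it contains $r$ edges that use at most $\alpha r+71+35I_r(\alpha)$ elements. Take their endpoints, the vertex $w$, and for each of their colors the neighbor of $w$ in that color. This is a set of at most $k$ vertices. Each of the $r$ edges repeats the color of an edge at $w$ inside this set, so the set has at least $r$ repetitions.

Now assume that $0<\alpha\le1$, and put $\theta=1-\alpha$. Some color class has at least $K_0n^{1+\theta}$ edges. Turn it into a host by giving each edge its own color, and apply part (b) with $e=r+1$. We obtain $r+1$ edges of the same original color on at most
\[ \alpha(r+1)+71+35I_{r+1}(\alpha)+2/\alpha\le k \]
vertices, where we used $I_{r+1}(\alpha)\le I_r(\alpha)+\ln2$. These vertices have at least $r$ repetitions.
\end{proof}

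\begin{proof}[Proof of Theorem \ref{th:BES}]
We may assume that no pair of vertices lies in $e$ edges, since these edges would span $e+2\le v$ vertices. A greedy choice then gives a linear subhypergraph with at least a $1/(3e)$ fraction of the edges. A random partition makes it 3-partite while keeping a constant fraction. Regard the third part as a set of colors, and apply part (a) with $\theta=2-\alpha$.
\end{proof}

\begin{proof}[Proof of the corollaries]
Corollary \ref{co:rational} is the case $\alpha=1+1/m$ of Theorem \ref{th:main}, since $I(\alpha)\le\ln m$.

Let $\alpha$ be irrational, with convergents $p_i/q_i$ and $q_0=1$. Choose $1\le s\le q_i$ with $sp_i\equiv-1\pmod{q_i}$. Since $|s\alpha-sp_i/q_i|\le|q_i\alpha-p_i|<1/q_i$, we have $\lceil s\alpha\rceil-s\alpha<2/q_i$. Thus $\psi_\alpha(y)<2/q_i$ for $y\ge q_i$. It follows that $I_r(\alpha)=o(\log r)$ and that
\begin{equation}\label{eq:Brjuno}
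I(\alpha)\le2\sum_{i\ge0}\frac{\ln q_{i+1}}{q_i}.
\end{equation}
Together with Theorem \ref{th:main} and \eqref{eq:LLL}, this proves Corollary \ref{co:threshold}.

Let $\|\cdot\|$ denote the distance to the nearest integer, and let $u\ge0$. Outside a subset of $(1,2)$ of measure at most $4\cdot2^{-u}$, we have $\|q\alpha\|\ge2^{-u}q^{-2}$ for all $q\ge1$. For such $\alpha$ we have $q_{i+1}\le2^uq_i^2$. Since $q_{i+2}\ge2q_i$, inequality \eqref{eq:Brjuno} gives $I(\alpha)=O(u+1)$ with an absolute constant. Therefore the set
\[ \mathcal B=\{\alpha\in(1,2):\ 35I(\alpha)+102>\lambda/2\} \]
has measure $O(2^{-c\lambda})$ for an absolute constant $c>0$.

If $k-\lambda\le r\le k-2$, the bound in Corollary \ref{co:most} follows from the linear threshold. If $k/2<r<k-\lambda$, consider the interval $Y_r=[(k-\lambda)/r,\,(k-\lambda/2)/r]\subset(1,2)$. Theorem \ref{th:main} gives the required bound unless $Y_r\subseteq\mathcal B$. Each $Y_r$ has length at least $\lambda/(2k)$, and each point lies in at most $\lambda/2+1$ of these intervals. So the number of exceptional $r$ is at most $3k$ times the measure of $\mathcal B$.
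\end{proof}

\section{Proof of Proposition \ref{pr:host}}\label{sec:prop}

We use two standard tools. The first is the regularization lemma of Erd\H os and Simonovits \cite{ES}, in the form given by Jiang and Seiver \cite{JS}.

\begin{lemma}\label{le:reg}
For every $0<\theta<1$ there is $C$ such that the following holds for all sufficiently large $N$ and all $c\ge1$. Every graph with $N$ vertices and at least $cN^{1+\theta}$ edges has a subgraph with $m\ge1$ vertices and at least $\frac25cm^{1+\theta}$ edges, whose maximum degree is at most $C$ times its minimum degree.
\end{lemma}

The second follows by applying the sunflower lemma of Erd\H os and Rado \cite{ER} to the underlying sets, and then pigeonholing on the positions of the core.

\begin{lemma}\label{le:sun}
Fix $s$ and $e$. Every sufficiently large family of $s$-tuples, each with distinct entries, contains $e+1$ tuples that agree on a proper subset of the positions and whose remaining entries are all distinct.
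\end{lemma}

We prove part (a) by induction on the denominator of $\theta$, for all $e$ simultaneously. Part (b) is treated at the end.

\parag{One round of the Euclidean algorithm.}
Put
\[ b=\lfloor1/\theta\rfloor,\qquad \eta=1-b\theta\in[0,\theta). \]
Thus $b=1$ exactly when $\theta>1/2$. If $\eta=0$, put $j=1$. If $\eta>0$, put
\[ j=\lceil\theta/\eta\rceil-1,\qquad x=\theta-(j-1)\eta,\qquad \theta'=1-\eta/x,\qquad S=1+(j-1)b . \]
In this case $j\ge1$ and $j\eta<\theta\le(j+1)\eta$. Hence $\eta<x\le\min\{\theta,2\eta\}$. Since $\theta+\eta\le1$, we get
\begin{equation}\label{eq:params}
0<\theta'\le1/2,\qquad x\le2/3,\qquad 0<2x-\eta\le1 .
\end{equation}
If $\theta$ has denominator $q$, then $q\eta$ and $qx$ are integers and $qx<q$. So $\theta'$ has a smaller denominator than $\theta$.

\begin{lemma}\label{le:index}
If $\eta>0$, then $J(\theta)\ge\frac\theta2\max\{0,\ln(j/2)\}+xJ(\theta')$.
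\end{lemma}

\begin{proof}
Suppose that $1\le s\le j/2$, and write $s=ib+c$ with $1\le c\le b$ and $0\le i\le j/2$. Then $s\theta=i+(c\theta-i\eta)$ and $\theta/2\le c\theta-i\eta<1$. Hence $\psi_{-\theta}(y)\ge\theta/2$ for $1\le y\le j/2$.

Put $\tau=b+(1-\theta')S\ge\max\{1,j/2\}$. Let $s\ge1$ be arbitrary and let $v=\lceil(1-\theta)s\rceil$, so that $\{s\theta\}=v-(1-\theta)s$. The vectors $(S-j+1,S)$ and $(b-1,b)$ have determinant $1$. So there are integers $v',s'$ with
\[ (v,s)=v'(S-j+1,S)+s'(b-1,b). \]
The linear form $v-(1-\theta)s$ takes the values $x$ and $-\eta$ on these two vectors. Writing $u=v'-(1-\theta')s'$, we obtain $\{s\theta\}=xu$ and $s=Su+\tau s'$. In particular, $u\ge0$ and $s'\le s/\tau$.

If $u<1$ then $s'\ge1$, since otherwise $v'\le0$ and $s\le0$. In this case $u=\{s'\theta'\}$. Whether or not $u<1$, it follows that $\psi_{-\theta}(y)\ge x\,\psi_{-\theta'}(y/\tau)$ for $y\ge\tau$. Integrating the two estimates proves the lemma.
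\end{proof}

Let $H=6+12\theta\log_2j$. We always have $H+5\le D(\theta)$. This is clear when $\eta=0$. When $\eta>0$, Lemma \ref{le:index} and $24/\ln2<35$ give $H\le18+35(J(\theta)-xJ(\theta'))$. As $x\le2/3$, we even get
\begin{equation}\label{eq:budget}
H+5+xD(\theta')\le D(\theta).
\end{equation}

\parag{A sequence of counterexamples.}
Suppose that (a) fails for $\theta$ and $e$. Then there is a sequence of hosts as in (a), with $|E|/N^{1+\theta}\to\infty$, in which every $e$ edges have weight greater than $D(\theta)$. All asymptotic notation refers to this sequence, with constants depending on $\theta$ and $e$. We write w.h.p.\ for ``with probability tending to one''.

By passing to subgraphs, we may assume that the minimum degree is $d=KN^\theta$, where $K\to\infty$. When $b=1$ we just delete vertices of small degree, and $N$ still bounds the numbers of vertices and colors. When $b\ge2$ we apply Lemma \ref{le:reg} and redefine $N$, so that the maximum degree is $O(d)$. Put $\rho=d^b/N=K^bN^{-\eta}$. Since $j\eta<\theta$,
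\begin{equation}\label{eq:large}
d\rho^i\ge K\qquad\text{for }0\le i\le j.
\end{equation}

Let $\pi$ be the stationary distribution of the simple random walk on the host. At each step, the walk hits any prescribed element with probability at most $1/d$. So a walk of bounded length is w.h.p.\ a rainbow path, and after its start it w.h.p.\ avoids any $O(1)$ prescribed elements.

\parag{Forbidden configurations.}
A \emph{hub set} $A$ is specified by a list of at most six vertices, called \emph{anchors}, and at most $6\log_2j$ \emph{labels}. When $b=1$, a label is a color. When $b\ge2$, a label is an edge incident to an anchor. We regard $A$ also as the set of all elements involved, and we write $F_A$ for the set of label edges, which is empty when $b=1$. A label edge adds at most $\theta$ to the weight, and when $b=1$ a color adds $1<2\theta$. Therefore
\[ |A|-(2-\theta)|F_A|\le H, \]
and every subset of $F_A$ has weight at most $H$.

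Let $T$ be a set of edges, each using an element outside $A$. The \emph{body} of $T$ is the set of elements outside $A$ that $T$ uses. For a subset $U$ of the body, let
\[ \omega_T(U)=|U|-(2-\theta)\cdot\#\{\text{edges of $T$ that use only elements of }U\cup A\}. \]
The value $\omega(T)$ of this function on the whole body is the \emph{weight of $T$ over $A$}. We need three kinds of configurations, the last two only when $\eta>0$.

\begin{itemize}
\item A \emph{bridge} is a rainbow path with $b$ edges. Its hub set consists of its two ends. Its body, formed by its inner vertices and its colors, is called its \emph{interior}.

\item A \emph{$t$-bush over $A$} starts from a rooted tree with $t$ edges, whose $t+1$ vertices are called \emph{nodes}. The root is joined to a vertex of $A$ by one more edge, the \emph{stem}. When $b=1$, the colors of the $t$ tree edges belong to $A$. When $b\ge2$, every non-root node is joined to a vertex of $A$ by a path with $b-1$ edges, its \emph{leg}. Apart from the elements just required to be in $A$, all vertices and colors of the bush are distinct and lie outside $A$. A $t$-bush has $1+tb$ edges.

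\item A \emph{link over $A$} consists of two $(j-1)$-bushes over $A$ and a bridge joining their roots. We require that $A$, the bodies of the two bushes, and the interior of the bridge are pairwise disjoint. A link has $2S+b$ edges.
\end{itemize}

\begin{lemma}\label{le:weights}
\begin{enumerate}[label=(\roman*),nosep]
\item A bridge has $\omega(T)=-\eta$, and $\omega_T(U)\ge-\eta$ for all $U$.
\item A $t$-bush with $t\le j$ has $\omega(T)=\theta-t\eta>0$, and $\omega_T(U)\ge\omega(T)$ for all nonempty $U$.
\item A link has $\omega(T)=2x-\eta$, and $\omega_T(U)\ge0$ for all $U$. If $U$ meets the interior of its bridge, then $\omega_T(U)\ge\omega(T)$.
\item In all three cases, the edges can be ordered so that every initial segment has weight at most $2$ over $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(ii) The stem has weight $\theta$ over $A$, and each non-root node brings $b$ edges that add $b\theta-1=-\eta$. This gives the value of $\omega(T)$.

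Suppose that $b=1$. A component of the tree induced on $v$ nodes of $U$ contributes $1-(v-1)\eta\ge1-t\eta$. If the color of the stem is in $U$, then it contributes $1$, or $-\eta$ when the root is also in $U$. So $\omega_T(U)\ge\theta-t\eta$.

Suppose that $b\ge2$. If $U$ contains no vertex, then $\omega_T(U)\ge1$. Otherwise, consider the components induced by the vertices of $U$ in $T$. Each counted edge has its own color in $U$. So a component with $v$ vertices and $s$ edges to $A$ contributes at least
\[ v-(1-\theta)(v-1+s)=\big(v-(s-1)(b-1)\big)\theta-(s-1)\eta . \]
This is at least $\theta$ if $s\le1$. Now let $s\ge2$. For every leg whose last edge is among these $s$ edges, the component contains all $b-1$ body vertices of the leg, by connectivity. It also contains the root if the stem is among them. Hence $v\ge(s-1)(b-1)+1$. Since $s-1\le t$, the contribution is at least $\theta-t\eta$.

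(i) and (iii). Consider the contribution of the interior and the edges of the bridge. If all $b$ edges are counted, this contribution is $-\eta$. In a link, both roots then lie in $U$, and (ii) gives $\omega_T(U)\ge2x-\eta$.

Otherwise, the counted edges and the vertices of the bridge in $U\cup A$ form disjoint subpaths. A subpath with $i$ edges contributes $i\theta$ if it contains an end of the bridge, and $1+i\theta$ if not. Each unused color in $U$ contributes $1$. So the contribution is nonnegative. If $U$ meets the interior of the bridge of a link, then either the contribution is at least $1$, or it is at least $\theta$ and $U$ contains a root. By (ii) and \eqref{eq:params}, $\omega_T(U)\ge\min\{1,x+\theta\}\ge2x-\eta$.

(iv) Traverse a bridge from one end. In a bush, start with the stem and process the non-root nodes by increasing distance from the root, each time adding the tree edge and then the leg, if there is one. The $b$ edges of a node add $\theta,\dots,\theta,\theta-1$, so the weight never exceeds $b\theta\le1$. In a link, list the first bush, then the bridge, and then the second bush. The weight never exceeds $x+1$.
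\end{proof}

\begin{lemma}\label{le:bounded}
\begin{enumerate}[label=(\roman*),nosep]
\item Any two vertices are joined by $O(1)$ bridges.
\item For every hub set $A$ and $t\le j$, each element is in the body of $O(1)$ $t$-bushes over $A$.
\item For every hub set $A$, each element is in the interior of the bridge of $O(1)$ links over $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that one of these families is larger than a suitable constant. Pass to a subfamily whose members have the same shape and use the same elements of $A$ in the same places. In (ii) and (iii), require also that the given element is always in the same place. Apply Lemma \ref{le:sun} to the bodies. We obtain $e+1$ members whose bodies share a proper subset $U$, in the same positions, and are otherwise disjoint. Lemma \ref{le:weights} gives $\omega_T(U)\ge\omega(T)$ for each member $T$.

List the edges of $F_A$, and then the edges of the members one after another, in the order of Lemma \ref{le:weights}(iv), skipping repeats. Each member supplies a new edge, so we may consider the first $e$ edges of the list. The hubs and the listed part of the first member contribute at most $H+2$ to the weight. Every later complete member adds $\omega(T)-\omega_T(U)\le0$. If the list ends with an initial segment $R$ of a later member $T$, let $U_R$ be the set of elements of $U$ used by $R$. The skipped edges of $R$ use only elements of $U_R\cup A$, so $R$ adds at most $2-\omega_T(U_R)\le3$. The total weight is at most $H+5\le D(\theta)$, a contradiction.
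\end{proof}

At least $(1-o(1))d^b$ bridges start at any vertex, so Lemma \ref{le:bounded}(i) gives $\rho=O(1)$. If $\eta=0$, this contradicts $\rho=K^b\to\infty$. In particular, the base case $\theta=1/2$ holds. From now on we assume that $\eta>0$.

\parag{Point probabilities.}
For finitely supported random variables $X$ and $Y$, let $[X\mid Y]$ be the reciprocal of the conditional probability of the observed value of $X$, given the observed value of $Y$. This is a random number, and it is at least $1$. For positive random variables, write $R_1\preceq R_2$ if for every $\eps>0$ there is $M$ such that $\Pr(R_1>MR_2)<\eps$ for all sufficiently late hosts in the sequence. This relation is transitive and respects products. We use three facts.

\begin{enumerate}[label=(P\arabic*)]
\item $[X,Y\mid Z]=[X\mid Y,Z]\cdot[Y\mid Z]$.
\item If w.h.p.\ $X$ lies in a set of size $O(m)$ determined by $Y$, then $[X\mid Y]\preceq m$.
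\item Suppose that $[X\mid Y]\succeq K$, and that $X$ and $Z$ are conditionally independent given $Y$. Then w.h.p.\ $X$ avoids any set of size $O(1)$ determined by $(Y,Z)$.
\end{enumerate}
Fact (P1) is the chain rule. In (P2), the values in the set with conditional probability below $1/(Mm)$ have total probability $O(1/M)$. In (P3), w.h.p.\ $[X\mid Y]\ge\sqrt K$. The probability that this holds and $X$ lies in the set is $O(1/\sqrt K)$.

\parag{Many bushes over few hubs.}
Put $N'=d\rho^{j-1}$.

\begin{lemma}\label{le:bush}
There is a random pair $(G,A)$, where $A$ is a hub set with at most three anchors and at most $3\log_2j$ labels, with the following properties. W.h.p.\ $G$ is a $(j-1)$-bush over $A$, the root of $G$ has distribution $\pi$, and $[G\mid A]\succeq N'$.
\end{lemma}

\begin{proof}
We first define a random \emph{step} $\sigma$ from a state $\xi$ to a state $\xi'$, together with a label $a$ and a number $L$.

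If $b=1$, let $\sigma=zz'$ be a uniformly random oriented edge and let $a$ be its color. Put $\xi=z$, $\xi'=z'$, and $L=N$. In this case the symbols $w,w'$ below should be ignored.

If $b\ge2$, take a stationary random walk with $2b+1$ edges from $w$ to $w'$, and let $zz'$ be its middle edge. Let $\sigma$ be the part of the walk from $z$ to $w'$, and let $a$ be its last edge. Put $\xi=(z,w,w')$, $\xi'=(z',w',w)$, and $L=d$.

By reversibility, $\xi$ and $\xi'$ have the same distribution. Both $z$ and $z'$ have distribution $\pi$. All labels in this proof are colors when $b=1$, and edges at $w$ or $w'$ when $b\ge2$. So there are $O(L)$ possible labels given $\xi$. We claim that
\begin{equation}\label{eq:step}
[\sigma\mid\xi]\succeq L\rho .
\end{equation}
For $b=1$, the left side is at least $d=L\rho$. For $b\ge2$, we have $[\sigma\mid z,w]\ge d^{b+1}$ and $[w'\mid z,w]\preceq N$, and \eqref{eq:step} follows from (P1). Moreover, w.h.p.\ $\sigma$ lies in a set of size $O(1)$ determined by $(\xi,a)$. This follows from properness when $b=1$, and from Lemma \ref{le:bounded}(i) when $b\ge2$.

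A \emph{$t$-decoration with $s$ labels} is a random rule that, given $\xi$, produces a list $\Lambda$ of $s$ labels and a configuration $T$ of fixed shape, whose entries may coincide. When $\xi$ has the above distribution, we require the following.
\begin{enumerate}[label=(D\arabic*)]
\item W.h.p.\ $T$ is a $t$-bush with its stem omitted, with root $z$, over the hub set with anchors $w,w'$ and labels $\Lambda$.
\item $[\Lambda\mid\xi]\succeq L^s\rho^t$.
\item Call an element \emph{fresh} if it belongs to $T$ or to a label in $\Lambda$ and differs from $z,w,w'$. Any random element that is conditionally independent of $(T,\Lambda)$ given $\xi$ is w.h.p.\ not fresh.
\end{enumerate}
The single vertex $z$ is a $0$-decoration with no labels.

Suppose that we have a $t$-decoration with $t\le j-1$ and $s\le3\log_2j$ labels. Sample $\xi$ and $\sigma$, and apply the rule at $\xi'$ to obtain $(T,\Lambda)$. Let $G=\sigma\cup T$, and let $A$ be the hub set with anchors $z,w,w'$ and labels $\Lambda$. Knowing $A$ is the same as knowing $(\xi,\Lambda)$.

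The walk defining $\sigma$ is w.h.p.\ a rainbow path. By (D3) at $\xi'$, w.h.p.\ none of the elements of $\sigma$ is fresh. So w.h.p.\ $G$ is a $t^*$-bush over $A$, with root $z'$ and stem $zz'$. Here $t^*=t$ if $b=1$. If $b\ge2$ then $t^*=t+1$: the vertex following $z'$ on $\sigma$ is an additional node, and the rest of $\sigma$ is its leg. In both cases $t^*\le j$ and $L\rho^{t+1}=d\rho^{t^*}$.

By \eqref{eq:step} and (D2),
\[ [\sigma,\Lambda\mid\xi]=[\sigma\mid\xi]\cdot[\Lambda\mid\xi']\succeq L^{s+1}\rho^{t+1}. \]
By (P2), we have $[\sigma\mid a,\Lambda,\xi]\preceq1$ and $[\Lambda\mid\xi]\preceq L^s$. Using (P1), we get
\begin{equation}\label{eq:one}
[a,\Lambda\mid\xi]\succeq L^{s+1}\rho^{t+1},\qquad
[G\mid A]\ge[a\mid\Lambda,\xi]\succeq L\rho^{t+1}=d\rho^{t^*}.
\end{equation}
We now build two larger decorations.

\emph{From $t$ to $t+1$.} Regard $z$ as the root of $G$, and move $a$ to the list of labels. For $b=1$, this puts the color of $zz'$ in the hub set. For $b\ge2$, we remove the edge $a$ from $G$, and the $b-1$ edges between $z'$ and $a$ become the leg of $z'$. We obtain a $(t+1)$-decoration with the $s+1$ labels $(a,\Lambda)$. Indeed, (D1) follows from the description of $G$, and (D2) follows from \eqref{eq:one}.

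For (D3), let $p$ be conditionally independent of $(G,\Lambda)$ given $\xi$. Then $p$ is conditionally independent of $(T,\Lambda)$ given $\xi'$, so w.h.p.\ it is not one of the old fresh elements. The other new fresh elements lie in the body of $\sigma$. W.h.p.\ $\sigma$ is itself a $0$-bush or a $1$-bush over $\{z,w,w'\}$, and $[\sigma\mid\xi]\succeq K$ by \eqref{eq:large} and \eqref{eq:step}. By Lemma \ref{le:bounded}(ii) and (P3), its body w.h.p.\ avoids $p$.

\emph{From $t$ to $2t+2$.} Given $A$, sample a conditionally independent copy $\widetilde G$ of $G$, and let $\tilde a$ be the label of its step. By \eqref{eq:large} and \eqref{eq:one}, $[\widetilde G\mid A]\succeq K$. By Lemma \ref{le:bounded}(ii), only $O(1)$ bushes of this shape over $A$ have a body that meets the body of $G$. So (P3) shows that the two bodies are w.h.p.\ disjoint.

Regard $z$ as the root of $G\cup\widetilde G$, and move $a$ and $\tilde a$ to the list of labels as before. Then (D1) holds for $2t+2$. Property (D3) holds because it holds for each of the two copies. Finally, \eqref{eq:one} gives
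\[ [a,\tilde a,\Lambda\mid\xi]=[a,\Lambda\mid\xi]\cdot[\tilde a\mid\Lambda,\xi]\succeq L^{s+2}\rho^{2t+2}, \]
which is (D2). So we have a $(2t+2)$-decoration with $s+2$ labels.

These two operations take us from $t$ to either of $2t+2$ and $2t+3$ with at most three more labels. By induction, for every $0\le t\le j-1$ there is a $t$-decoration with at most $3\log_2(t+1)$ labels. Choose $t$ so that $t^*=j-1$. The pair $(G,A)$ in \eqref{eq:one} then has the required properties. No such $t$ exists when $b\ge2$ and $j=1$. In that case, let $G$ be a uniformly random oriented edge $zz'$ and let $A=\{z\}$.
\end{proof}

\parag{A new graph.}
Next we join bushes by bridges.

\begin{lemma}\label{le:new}
There are a hub set $B$, a number $V\ge1$, and a simple graph $\Gamma'$ with at most $V$ vertices and $\Omega(KV^{1+\theta'})$ edges, with the following properties. The vertices of $\Gamma'$ are $(j-1)$-bushes over $B$, and each edge is a bridge that completes its two endpoints to a link over $B$. The bodies of the vertices and the interiors of the edges are pairwise disjoint.
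\end{lemma}

\begin{proof}
For the pair in Lemma \ref{le:bush}, let $\mu$ be the distribution of $A$, and let $\nu_A$ be the conditional distribution of $G$. Take a stationary random walk $P$ with $b$ edges, from $u$ to $u'$. Given $P$, sample two such pairs $(G,A)$ and $(G',A')$ independently, conditioned on having roots $u$ and $u'$, respectively. Each pair has the original distribution.

Call the outcome \emph{good} if $G$ and $G'$ are bushes over $A$ and $A'$, if $P$ is a bridge whose interior avoids $A$, $A'$, and both bodies, and if
\[ \pi(u')\ge\frac1{MN},\qquad \nu_A(G)\le\frac M{N'},\qquad\nu_{A'}(G')\le\frac M{N'}. \]
The walk is independent of $(G,A)$ given $u$, and its reverse is independent of $(G',A')$ given $u'$. So the conditions on $P$ hold w.h.p. By (P2) and Lemma \ref{le:bush}, we can choose a constant $M\ge1$ such that the outcome is good with probability at least $1/2$.

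Since $\Pr(P)\le\pi(u)d^{-b}$, an individual good outcome has probability
\[ \Pr(P)\,\frac{\mu(A)\nu_A(G)}{\pi(u)}\,\frac{\mu(A')\nu_{A'}(G')}{\pi(u')}\le\frac M\rho\,\mu(A)\mu(A')\nu_A(G)\nu_{A'}(G'). \]
We can therefore fix $A$ and $A'$ so that the sum of $\nu_A(G)\nu_{A'}(G')$ over all good triples $(G,P,G')$ is at least $\rho/(2M)$.

Among the bushes occurring in these triples, retain each $G$ with probability $N'\nu_A(G)/M$ and each $G'$ with probability $N'\nu_{A'}(G')/M$, all independently. The retained bushes form the two sides of a bipartite multigraph, whose edges are the good triples with both bushes retained. The expected number of edges is at least $\rho N'^2/(2M^3)$.

The number $V$ of vertices is a sum of independent indicators with mean at most $2N'$, and $N'\ge1$. Thus $\mathbb E V^2\le6N'^2$, and hence $\mathbb E V^{1+\theta'}\le6N'^{1+\theta'}$. Some outcome therefore has $V\ge1$ and $\Omega(\rho N'^{1-\theta'}V^{1+\theta'})$ edges. We have $N'\ge N^x$ and $x(1-\theta')=\eta$, so $\rho N'^{1-\theta'}\ge\rho N^\eta\ge K$. The multigraph thus has $\Omega(KV^{1+\theta'})$ edges.

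Let $B$ be the hub set obtained by combining $A$ and $A'$. By Lemma \ref{le:bounded}(i), every edge has multiplicity $O(1)$. By Lemma \ref{le:bounded}(ii), only $O(1)$ bodies meet $B$, and each body meets $O(1)$ other bodies. Delete the vertices whose bodies meet $B$, and the edges whose two endpoints have intersecting bodies. This removes only $O(V)$ edges, and every remaining edge gives a link over $B$.

Call the bodies of the remaining vertices and the interiors of the remaining edges \emph{pieces}. By Lemma \ref{le:bounded}(ii) and (iii), each piece meets $O(1)$ other pieces. The three pieces of a link are disjoint. Mark each piece independently with probability $1/2$, and keep the marked pieces that meet no other marked piece. Each edge is kept together with its endpoints with probability $\Omega(1)$. Fix an outcome that keeps a constant fraction of the edges in this way, and delete parallel edges.
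\end{proof}

\parag{Returning to the host.}
Give each edge of $\Gamma'$ its own color. Since $\theta'\le1/2$ has a smaller denominator than $\theta$, the induction hypothesis applies to $\Gamma'$ for all sufficiently late hosts in the sequence. For each $0\le i\le e$, it gives $i$ edges of $\Gamma'$ on at most
\[ v_i=\lfloor(1-\theta')i+D(\theta')\rfloor \]
vertices. After adding isolated vertices, we have subgraphs of $\Gamma'$ whose numbers of vertices and edges are
\[ (0,0),\ (1,0),\ \dots,\ (v_0,0),\ (v_1,1),\ \dots,\ (v_e,e). \]
Consider one of them, with $v$ vertices and $i$ edges. Its bushes and bridges, together with $F_B$, form a set of exactly $|F_B|+Sv+bi$ edges of the host. Even when all elements of $B$ are counted, the weight of this set is at most
\[ H+xv-\eta i=H+x\big(v-(1-\theta')i\big)\le H+xD(\theta'). \]

We have $|F_B|<e$, since otherwise a subset of $F_B$ already gives a contradiction. The sizes of consecutive sets differ by at most $S+b$, and the last size is at least $e$. Take the last set with at most $e$ edges. It falls short of $e$ by fewer than $S+b$ edges.

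The corresponding subgraph of $\Gamma'$ has $O(1)$ vertices, and these meet only $O(V)$ edges. So some edge of $\Gamma'$ is disjoint from it. Add an initial segment of the link of this edge, to reach exactly $e$ edges. By Lemma \ref{le:weights}(iv) and \eqref{eq:budget}, the resulting weight is at most $H+xD(\theta')+2\le D(\theta)$. This contradiction proves part (a).

\parag{Hosts with many colors.}
It remains to prove (b) for $\theta>1/2$. Here $b=1$, $\eta=1-\theta$, $S=j<1/(1-\theta)$, and $x=1-j\eta$. Take a sequence of counterexamples to (b). By Lemma \ref{le:reg}, we may assume that the hosts have exactly $N$ vertices, minimum degree $d=KN^\theta$ with $K\to\infty$, and maximum degree $O(d)$.

We change two definitions. A hub set is now any set of at most $2j$ vertices, so that $F_A=\emptyset$ and $H=2j$. A $(j-1)$-bush is now a star with $j$ edges, joining a root outside $A$ to $j$ vertices of $A$. Such a star has weight $x$ over $A$, and every nonempty subset $U$ of its body has $\omega_T(U)\ge x$. Each of its edges after the first adds $-\eta$. So Lemma \ref{le:weights} holds for these bushes and the links made from them. The proof of Lemma \ref{le:bounded} is then unchanged, because $H+5\le D(\theta)+2/(1-\theta)$.

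In place of Lemma \ref{le:bush}, choose the root $u$ according to $\pi$, and let $A$ be a list of $j$ independent uniformly random neighbors of $u$. These are w.h.p.\ distinct. Each value of $(u,A)$ has probability $O(N^{-1}d^{-j})$, and $A$ takes at most $N^j$ values. By (P1) and (P2), the resulting star $G$ satisfies $[G\mid A]\succeq N\rho^j=N'$.

The proof of Lemma \ref{le:new} and the return to the host now apply as written, using part (a) for $\theta'$. They give $e$ edges of weight at most $2j+2+xD(\theta')\le D(\theta)+2/(1-\theta)$. This contradiction completes the proof of Proposition \ref{pr:host}. \qed

\parag{Remark.}
One would like to remove the term $I_r(\alpha)$ from Theorem \ref{th:main} altogether. This would give Corollary \ref{co:threshold} for every $\alpha$, and Corollary \ref{co:most} with a constant $\lambda$ and no exceptions. We have neither proved nor disproved this. The term is large only when $\alpha$ is slightly above a fraction with a much smaller denominator than $r$; for example, $I_r(1+1/r)=\ln r-O(1)$. Removing the corresponding term from Theorem \ref{th:BES} would give $f_3(n,e+C,e)=O(n^{2-1/e})$ for an absolute constant $C$. That would prove the conjecture of Gowers and Long \cite{GL} up to the value of $C$. As far as we know, even the bound $f_3(n,e+C,e)=o(n^2)$ is open.

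\begin{thebibliography}{99}

\bibitem{BEHK} J. Balogh, S. English, E. Heath, and R. A. Krueger, Lower bounds on the Erd\H os--Gy\'arf\'as problem via color energy graphs, arXiv:2102.11466.

\bibitem{BDLP} P. Bennett, M. Delcourt, L. Li, and L. Postle, On generalized Ramsey numbers in the non-integral regime, arXiv:2212.10542.

\bibitem{BES} W. G. Brown, P. Erd\H os, and V. T. S\'os, Some extremal problems on $r$-graphs, in \emph{New Directions in the Theory of Graphs}, Academic Press, 1973, 53--63.

\bibitem{BC} B. Bukh and D. Conlon, Rational exponents in extremal graph theory, \emph{J. Eur. Math. Soc.} {\bf 20} (2018), 1747--1757.

\bibitem{CGLS} D. Conlon, L. Gishboliner, Y. Levanzov, and A. Shapira, A new bound for the Brown--Erd\H os--S\'os problem, arXiv:1912.08834.

\bibitem{Rational} D. Conlon, O. Janzer, T. Jiang, J. Kim, J. Lee, H. Liu, S. Longbrake, and L. Yepremyan, A proof of the rational exponents conjecture, arXiv:2610.18713.

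\bibitem{CT} D. Conlon and M. Tyomkyn, Repeated patterns in proper colorings, \emph{SIAM J. Discrete Math.} {\bf 35} (2021), 2249--2264.

\bibitem{Erdos75} P. Erd\H os, Problems and results on finite and infinite graphs, in \emph{Recent Advances in Graph Theory}, Academia, Prague, 1975, 183--192.

\bibitem{EG} P. Erd\H os and A. Gy\'arf\'as, A variant of the classical Ramsey problem, \emph{Combinatorica} {\bf 17} (1997), 459--467.

\bibitem{ER} P. Erd\H os and R. Rado, Intersection theorems for systems of sets, \emph{J. London Math. Soc.} {\bf 35} (1960), 85--90.

\bibitem{ES} P. Erd\H os and M. Simonovits, Some extremal problems in graph theory, in \emph{Combinatorial Theory and its Applications I}, North-Holland, 1970, 377--390.

\bibitem{FPS} S. Fish, C. Pohoata, and A. Sheffer, Local properties via color energy graphs and forbidden configurations, arXiv:1810.09019.

\bibitem{GL} W. T. Gowers and J. Long, The length of an $s$-increasing sequence of $r$-tuples, \emph{Combin. Probab. Comput.} {\bf 30} (2021), 686--721.

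\bibitem{Hru} E. Hrushovski, A stable $\aleph_0$-categorical pseudoplane, preprint, 1988.

\bibitem{Janzer} O. Janzer, Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of cycles, \emph{Israel J. Math.} {\bf 253} (2023), 813--840.

\bibitem{JMMS} O. Janzer, A. Methuku, A. Milojevi\'c, and B. Sudakov, Power saving for the Brown--Erd\H os--S\'os problem, \emph{Discrete Analysis} 2025:5.

\bibitem{JST} O. Janzer, B. Sudakov, and I. Tomon, Small subgraphs with large average degree, arXiv:2207.02170.

\bibitem{JS} T. Jiang and R. Seiver, Tur\'an numbers of subdivided graphs, \emph{SIAM J. Discrete Math.} {\bf 26} (2012), 1238--1255.

\bibitem{PS} C. Pohoata and A. Sheffer, Local properties in colored graphs, distinct distances, and difference sets, \emph{Combinatorica} {\bf 39} (2019), 705--714.

\bibitem{SS} G. N. S\'ark\"ozy and S. Selkow, An extension of the Ruzsa--Szemer\'edi theorem, \emph{Combinatorica} {\bf 25} (2004), 77--84.

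\bibitem{Szegedy} B. Szegedy, An information theoretic approach to Sidorenko's conjecture, arXiv:1406.6738.

\end{thebibliography}

\end{document}
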